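\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{cor*}{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{question}{Question}

\begin{document}

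\title[Finitely generated rings and arithmetic]{Finitely generated commutative
rings and arithmetic: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aschenbrenner, Kh\'elif, Naziazeno and Scanlon stated that a finitely generated
commutative ring is bi-interpretable with $(\NN,{+},{\times})$ exactly when its
non-maximal primes form a nonempty connected space and its nilradical is killed
by a positive integer. We give a short elementary proof that these conditions
are sufficient and that the first is necessary. The second is \emph{not}
necessary: $\ZZ[X,\epsilon]/(\epsilon^2)$ is bi-interpretable with $\NN$.
We find the condition that replaces it and prove the resulting classification.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
G\"odel coding turns a finitely generated commutative ring $A$ into an object of
arithmetic. One may ask whether the ring operations of $A$ suffice to recover the
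coding, that is, whether $A$ is \emph{bi-interpretable} with the semiring $\NN$.
Write $N$ for the nilradical of $A$ and $\Spec^\circ(A)$ for the set of its
non-maximal prime ideals, with the Zariski topology. The main theorem of
Aschenbrenner, Kh\'elif, Naziazeno and Scanlon~\cite{AKNS} asserts that
bi-interpretability of $A$ with $\NN$ is equivalent to the following condition:
\begin{equation}\tag{$\dagger$}\label{eq:old}
\text{$A$ is infinite, $\Spec^\circ(A)$ is connected, and $dN=0$ for some
integer $d\geq 1$.}
\end{equation}

Our aim is a simpler proof of this classification. It cannot be proved exactly as
stated, because \emph{the assertion that $dN=0$ is necessary is false.} We prove
all its other assertions in full generality, and we replace the false one by a
sharp condition. By a \emph{number ring} we mean a finitely generated integral
domain whose fraction field is a number field.

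\begin{theorem*}
A finitely generated ring $A$ with nilradical $N$ is bi-interpretable with~$\NN$
if and only if
\begin{enumerate}
\item $A$ is infinite and $\Spec^\circ(A)$ is connected; and
\item there is no $\epsilon\in N$ such that $A/\ann_A(\epsilon)$ is a number ring.
\end{enumerate}
\end{theorem*}

\begin{cor*}
Condition \eqref{eq:old} implies that $A$ is bi-interpretable with $\NN$, and the
converse holds if $\dim A\leq 1$. If $R$ is an infinite finitely generated
integral domain, then $R[\epsilon]/(\epsilon^2)$ is bi-interpretable with $\NN$
if and only if $R$ is not a number ring. In particular,
$\ZZ[X,\epsilon]/(\epsilon^2)$ is bi-interpretable with $\NN$ but does not
satisfy~\eqref{eq:old}.
\end{cor*}

\noindent
Here is the plan. After two preliminary sections, we show in
Section~\ref{sec:domains} that a single formula, made of divisibility conditions,
defines exactly the finite subsets of an infinite finitely generated domain.
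Definitions by recursion are then first-order, and bi-interpretability follows at
once. In Section~\ref{sec:fiber} we glue domains together. In
Section~\ref{sec:nil} we reduce the treatment of nilpotents to the question
whether certain derivations vanish, which in positive characteristic is
immediate. At that point the sufficiency of \eqref{eq:old} and the necessity
of~(1) are proved. Section~\ref{sec:der} answers the question in characteristic
zero. The counterexample uses only Lemma~\ref{lem:full},
Theorem~\ref{thm:domains}, Lemma~\ref{lem:lift} and Proposition~\ref{prop:vanish}.

The division into domains, fiber products and nilpotent extensions comes
from~\cite{AKNS}. So do the Feferman--Vaught argument and the idea of turning
derivations into automorphisms. The main saving is in the case of domains.
In~\cite{AKNS} this case rests on the definability theorems of J.~Robinson and
Rumely for global fields and on Poonen's definition of algebraic dependence; the
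same route is followed in~\cite{Di}. We need only Noether normalization and the
Chinese Remainder Theorem. Our argument extends the elementary norm argument of
J.~Robinson~\cite{JR} for rings of algebraic integers, by a pigeonhole step
familiar from Runge's method. The connection between coding finite sets and
bi-interpretability is well known; see~\cite{KMS}. We also do without the Witt
vectors and the theorem of Scott on exponential equations used in~\cite{AKNS}.

The error in \cite{AKNS} lies in the construction of derivations, as we explain
in Section~\ref{sec:vanish}. It also affects the proof given there that
$\ZZ[\epsilon]/(\epsilon^2)$ is not bi-interpretable with~$\NN$. That statement
is true, and Section~\ref{sec:exist} supplies a proof. The classification is
quoted in its original form in \cite{KMS,So}, and we know of no other proof of it
and no earlier correction. No result of \cite{AKNS} is used below.

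The derivation that we construct lives on a countable model. This leaves the
following open.

\begin{question}
Is it provable in ZFC that $\ZZ^\NN/\cU$ has a nonzero derivation for every
non-principal ultrafilter $\cU$ on $\NN$?
\end{question}

\subsection*{Notations and conventions}
Rings are commutative with $1$, and ``f.g.''\ stands for ``finitely generated.''
Definitions and interpretations may use parameters. For an ideal $I$ of $A$, we
write $V^\circ(I)$ for the closed set of primes in $\Spec^\circ(A)$ containing
$I$. An \emph{$A$-derivation} is a derivation which vanishes on $A$. References
to~\cite{AKNS} follow the numbering of the arXiv version.

\section{Preliminaries: Algebra}

\noindent
Besides the basic theory of noetherian rings and associated primes, we use the
following textbook facts; see \cite{Ei,Ma}. The last three are needed only in
Section~\ref{sec:der}.

\begin{itemize}
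\item[(A1)] (Nullstellensatz.) In a f.g.~ring $A$, maximal ideals have finite
index, and each prime ideal is an intersection of maximal ideals. Hence $A/I$ is
finite iff $V^\circ(I)=\emptyset$. Also, a nonzero element of an infinite
f.g.~domain lies outside infinitely many maximal ideals.
\item[(A2)] (Noether normalization.) A f.g.~domain $R$ of characteristic $p>0$ is
finite over a polynomial subring $\FF_p[Y_1,\dots,Y_m]$. If $R$ has
characteristic zero, then for some integer $c\geq1$ the ring $R[1/c]$ is finite
over a polynomial subring $\ZZ[1/c][Y_1,\dots,Y_m]$.
\item[(A3)] (Dimension formula.) Every maximal ideal of a f.g.~domain $R$ of
characteristic zero has height $1+\trdeg_\QQ\Frac(R)$.
\item[(A4)] Let $F\subseteq K$ be fields of characteristic zero. Derivations of
$F$ extend to~$K$, and the map $\Omega_{F/\QQ}\otimes_FK\to\Omega_{K/\QQ}$ of
K\"ahler differentials is injective. Elements of $K$ are algebraically
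independent over $\QQ$ iff their differentials are linearly independent over $K$.
\item[(A5)] Let $k$ be a field of characteristic zero and $B$ the normalization
of a domain which is f.g.~as a $k$-algebra. Then $B$ is noetherian, and is the
intersection in $\Frac(B)$ of its localizations at primes of height one. The
completion of each such localization has the form $\kappa[[\pi]]$ with $\kappa$ a
field containing $k$.
\end{itemize}

\section{Preliminaries: Interpretations}

\subsection{Arithmetical relations}
Let $A$ be a ring with generators $x_1,\dots,x_k$. Enumerate effectively the
terms built from $1,-1,x_1,\dots,x_k$ by $+$ and $\times$, listing each term
after its subterms. Let $\nu(n)\in A$ be the value of the $n$th term. A relation
on $A$ is \emph{arithmetical} if its preimage under $\nu$ is definable in $\NN$.
We use the same word for relations among $\NN$ and several f.g.~rings.

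Equality on $A$ is arithmetical: $A$ is finitely presented, so the preimage of
equality is recursively enumerable. Hence the ring operations, all definable
relations, and all morphisms of f.g.~rings are arithmetical. In particular the
choice of generators does not matter. Listing elements by their least codes shows
that each infinite f.g.~ring is in arithmetical bijection with $\NN$, and so with
any other such ring.

Call $A$ \emph{full} if every arithmetical relation on $A$ is definable in the
ring $A$. Finite rings are full.

\begin{lemma}\label{lem:full}
A f.g.~ring $A$ is bi-interpretable with $\NN$ iff it is infinite and full.
\end{lemma}
\begin{proof}
If $A$ is infinite and full, an arithmetical bijection $\NN\to A$ matches the
definable relations of the two structures. Together with its inverse it is a
bi-interpretation.

Conversely, let $f$ be the coordinate map of an interpretation of $\NN$ in $A$,
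and $g$ that of an interpretation of $A$ in $\NN$, with $g\circ f$ definable in
$A$. Then $A$ is infinite. The relation $\nu(n)=g(u)$ is definable in $\NN$, by
recursion on terms. So if $S$ is an arithmetical relation on $A$, then
$g^{-1}(S)$ is definable in $\NN$. Hence $f^{-1}(g^{-1}(S))$ is definable in
$A$, and so is its image $S$ under $g\circ f$.
\end{proof}

\subsection{Nonstandard models}
Let $\NN^*$ be an elementary extension of $\NN$. Reading in $\NN^*$ the formulas
which describe a f.g.~ring $A$, we get a ring $A^*\succeq A$. Every arithmetical
relation or map extends in the same way, and first-order statements about them
remain true; we call this \emph{transfer}. For example, $a^n$ makes sense for
$a\in A^*$ and $n\in\NN^*$. For an ideal $I$ of $A$ we have $I^*=IA^*$ and
$(A/I)^*=A^*/I^*$. An automorphism of $\NN^*$ acts on each $A^*$, fixing $A$
pointwise and preserving the extensions of all arithmetical relations.

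We also need a classical definability theorem; see \cite{Sv} or
\cite[Section~10.5]{Ho}.

\begin{theorem}[Svenonius]\label{thm:Sv}
Let $P$ be a relation on a structure $M$. Suppose that for each
$(M',P')\succeq(M,P)$, every automorphism of $M'$ which fixes $M$ pointwise
preserves $P'$. Then $P$ is definable in $M$.
\end{theorem}

\section{Integral Domains}\label{sec:domains}

\noindent
\emph{In this section $R$ is an infinite f.g.~integral domain.} We prove:

\begin{theorem}\label{thm:domains}
The ring $R$ is full.
\end{theorem}

\subsection{Defining finite sets}
The first step is to find enough finite definable sets.

\begin{lemma}\label{lem:finite}
There is a finite $T\subseteq R$ such that for each nonzero $a\in R$, the set
$$E_a:=\{x\in R: \text{$t-x$ divides $a$ for all $t\in T$}\}$$
is finite.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the polynomial ring given by (A2); it is factorial. Let $d$ be
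the degree and $\Nm$ the norm of $\Frac(R)$ over $\Frac(\Lambda)$. The
characteristic polynomial $f_x$ of $x\in R$ in this extension is monic of degree
$d$, with coefficients in $\Lambda$. We shall take $T\subseteq R\cap\Lambda$.
Then for $x\in E_a$ and $t\in T$,
$$f_x(t)=\Nm(t-x)\quad\text{divides}\quad \Nm(a)\neq0\quad\text{in $\Lambda$.}$$
Now $f_x$ is determined by its values at $d$ points, and $x$ is one of its roots.
So it suffices to find, for each $a$, a finite subset of $\Lambda$ which for every
$x\in E_a$ contains $f_x(t)$ for at least $d$ elements $t\in T$.

In positive characteristic $\Nm(a)$ has only finitely many divisors in $\Lambda$,
so any $T\subseteq\Lambda$ with $d$ elements will do.

In characteristic zero we must control the units of $\Lambda$, which are those of
$\ZZ[1/c]$. Let $S$ consist of the ordinary absolute value on $\QQ$ and the
$p$-adic ones for $p\mid c$, and put $T:=\{1,\dots,d(|S|+1)\}$. For $x\in E_a$
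write $f_x(t)=u_tg_t$, where $u_t\in\ZZ[1/c]^\times$ and $g_t$ lies in a fixed
finite set of representatives for the divisors of $\Nm(a)$. For any
$T'\subseteq T$ with $d+1$ elements, compare leading coefficients in Lagrange's
interpolation formula for $f_x$ and set $Y_1=\dots=Y_m=0$. This gives
$$1=\sum_{t\in T'}u_t\cdot\frac{g_t(0)}{\prod_{t'\in T'\setminus\{t\}}(t-t')}.$$
The fractions lie in a finite subset of $\QQ$ independent of $x$. So there is
$\eta>0$, independent of $x$, such that $\max_{t\in T'}|u_t|_v\geq\eta$ for all
such $T'$ and all $v\in S$. Thus for each $v\in S$, at most $d$ elements $t\in T$
have $|u_t|_v<\eta$. This leaves at least $d$ elements $t$ with
$|u_t|_v\geq\eta$ for all $v\in S$. For these $t$, the rational number $1/u_t$
has bounded denominator and bounded absolute value, so $f_x(t)$ lies in a finite
set independent of $x$.
\end{proof}

\begin{lemma}\label{lem:code}
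For each $n\geq 1$ there is a definable family whose members are exactly the
finite subsets of $R^n$.
\end{lemma}
\begin{proof}
For $n=1$ take the finite sets
$$\{x\in T\cup E_a:\text{$b-x$ divides $e$}\}\qquad(a,b,e\in R,\ a\neq0).$$
Let $F\subseteq R$ be finite. With $a:=\prod_{t\in T,\,x\in F\setminus T}(t-x)$,
the set $E:=T\cup E_a$ contains~$F$. By (A1), choose distinct maximal ideals
$\fm_x$ ($x\in E$), none of which contains a difference of distinct elements of
$E$. Choose $b$ with $b\equiv x\bmod\fm_x$ for all $x\in E$, and put
$e:=\prod_{y\in F}(b-y)$. If $x\in F$, then $b-x$ divides $e$. If
$x\in E\setminus F$, it does not, since $b-x\in\fm_x$ and $e\notin\fm_x$. So $F$
belongs to the family.

For general $n$ take the sets $\{x\in E^n:\sum_i\lambda^ix_i\in E'\}$, where
$E,E'\subseteq R$ are finite and $\lambda\in R$. Every finite subset of $R^n$ has
this form, because $x\mapsto\sum_i\lambda^ix_i$ is injective on $E^n$ for all but
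finitely many $\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:domains}}
By Lemma~\ref{lem:code} we may quantify in $R$ over finite sets and finite
functions. Fix a nonzero non-unit $s\in R$; its powers are distinct. The set
$s^\NN$ of these powers is definable, since $y\in s^\NN$ iff there is a finite set
$F$ with $1\in F$ and $s\cdot(F\setminus\{y\})\subseteq F$. Identify $\NN$ with
$s^\NN$, so that the successor function is multiplication by $s$. A function
given by recursion is now definable: one asserts the existence of a finite
function which satisfies the recursion equations up to the given argument. In this
way we define addition and multiplication of $\NN$, and then the surjection
$\nu\colon\NN\to R$. Every arithmetical relation on $R$ is the image under $\nu$
of a relation definable in $\NN$, hence is definable in $R$. \qed

\section{Fiber Products}\label{sec:fiber}

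\noindent
\emph{In this section $A$ is an infinite f.g.~ring.} Its ideals are f.g., hence
definable, so its quotient rings are interpreted in it. The next proof ends with
a variant of a criterion of Nies \cite[Proposition~7.12]{Ni}.

\begin{lemma}\label{lem:glue}
Let $I$, $J$ be ideals such that $A/I$ and $A/J$ are full and $A/I$ is infinite.
If $A/(I+J)$ is infinite or $A/J$ is finite, then $A/(I\cap J)$ is full.
\end{lemma}
\begin{proof}
We may assume $I\cap J=0$. There is an injection $A/J\to A/I$ definable in~$A$.
This is clear if $A/J$ is finite. Otherwise, compose arithmetical bijections
$$A/J\longrightarrow A/(I+J)\longrightarrow A/I;$$
by fullness the first is definable in $A/J$ and the second in $A/I$. Since $A$
embeds in $A/I\times A/J$, we get a definable injection
$\iota\colon A\to(A/I)^2$. If $S$ is an arithmetical relation on $A$, then
$\iota(S)$ is arithmetical, hence definable in $A/I$. So
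$S=\iota^{-1}(\iota(S))$ is definable in $A$.
\end{proof}

\begin{cor}\label{cor:reduced}
If $A$ is reduced and $\Spec^\circ(A)$ is connected, then $A$ is full.
\end{cor}
\begin{proof}
List the minimal primes as $\fp_1,\dots,\fp_n$, with the non-maximal ones
$\fp_1,\dots,\fp_m$ first. The nonempty closed sets $V^\circ(\fp_i)$, $i\leq m$,
cover a connected space. So we can order them in such a way that each after the
first meets an earlier one. By (A1), the ideal
$(\fp_1\cap\dots\cap\fp_{i-1})+\fp_i$ then has infinite index for $1<i\leq m$,
while $A/\fp_i$ is finite for $i>m$. Theorem~\ref{thm:domains} and
Lemma~\ref{lem:glue} show inductively that each $A/(\fp_1\cap\dots\cap\fp_i)$ is
full. For $i=n$ this ring is $A$.
\end{proof}

\begin{lemma}\label{lem:connected}
If $A$ is full, then $\Spec^\circ(A)$ is connected.
\end{lemma}
\begin{proof}
Suppose nonempty closed sets $U$, $U'$ partition $\Spec^\circ(A)$. For a primary
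ideal $Q$, the set $V^\circ(Q)$ is empty or irreducible, so it lies in $U$ or in
$U'$. Grouping the terms of a primary decomposition of $0$ accordingly, we get
ideals $I$, $J$ with $I\cap J=0$, $V^\circ(I)=U$ and $V^\circ(J)=U'$. By (A1),
$B:=A/I$ and $B':=A/J$ are infinite and $C:=A/(I+J)$ is finite.

Consider the two-sorted structure formed by the rings $B$ and $B'$, with nothing
linking the sorts. By induction on formulas, its definable subsets of
$B^m\times(B')^n$ are exactly the finite unions of products of a set definable in
$B$ with a set definable in $B'$. The ring $A\cong B\times_CB'$ is definable in
this structure, being a finite union of products of cosets of ideals. Since $A$
is full, an arithmetical bijection $B\to B'$ is therefore definable there too.
But the graph of a bijection between infinite sets is not a finite union of
products.
\end{proof}

\section{Nilpotent Extensions}\label{sec:nil}

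\noindent
\emph{In this section $A$ is an infinite f.g.~ring with nilradical $N$.}

\subsection{Ideals of square zero}
Derivations are the only obstruction to lifting fullness across such an ideal.

\begin{lemma}\label{lem:lift}
Let $J$ be an ideal of $A$ with $J^2=0$, and consider the condition
\begin{equation}\tag{D}\label{eq:D}
\text{for each $\NN^*\succeq\NN$, every $A$-derivation $A^*\to J^*$ is zero.}
\end{equation}
If $A$ is full, then \eqref{eq:D} holds. If $A/J$ is full and \eqref{eq:D} holds,
then $A$ is full.
\end{lemma}
\begin{proof}
Note that $A/J$ is infinite, by (A1). Suppose $A$ is full, and let
$\delta\colon A^*\to J^*$ be an $A$-derivation. Since $J^2=0$, it kills
$J^*=JA^*$, and $\sigma:=\id+\delta$ is a ring automorphism of $A^*$ with inverse
$\id-\delta$. It fixes $A$ pointwise and induces the identity on $A^*/J^*$. By
fullness there is a definable bijection $A\to A/J$. Its extension to $A^*$
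commutes with $\sigma$. Hence $\sigma=\id$ and $\delta=0$.

Now suppose $A/J$ is full and \eqref{eq:D} holds. Transport the operations of
$\NN$ along an arithmetical bijection $\NN\to A$ to operations $\oplus$,
$\otimes$ on $A$. It suffices to define these in the ring $A$. The elementary
extensions of $(A,+,\times,\oplus,\otimes)$ are, up to isomorphism, the
structures $A^*$ for $\NN^*\succeq\NN$. So by Theorem~\ref{thm:Sv} we must show
that each ring automorphism $\sigma$ of $A^*$ fixing $A$ pointwise preserves
$\oplus$ and $\otimes$.

Let $\bar\sigma$ be the automorphism of $(A/J)^*$ induced by $\sigma$. Take an
arithmetical bijection $\beta\colon\NN\to A/J$, and write $\beta$ also for its
extension to $\NN^*$. As $A/J$ is full, $\beta$ carries the operations of $\NN$
to definable ones, so $\tau:=\beta^{-1}\bar\sigma\beta$ is an automorphism
of~$\NN^*$. The action of $\tau$ commutes with $\beta$, so $\tau$ acts on
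$(A/J)^*$ as $\bar\sigma$. Thus the ring automorphism $\tau^{-1}\sigma$ of $A^*$
is the identity on $A$ and modulo $J^*$. Then $\tau^{-1}\sigma-\id$ is an
$A$-derivation $A^*\to J^*$. By \eqref{eq:D} we get $\sigma=\tau$, and $\tau$
preserves $\oplus$ and $\otimes$.
\end{proof}

\subsection{Reduction to domains}
Call a f.g.~domain $R$ \emph{rigid} if for each $\NN^*\succeq\NN$, every
$R$-derivation $R^*\to R^*$ is zero. Recall that $\Ass(N)$ is the set of prime
ideals of the form $\ann_A(\epsilon)$ with $\epsilon\in N$.

\begin{prop}\label{prop:nil}
If $A$ is full, then $A/\fq$ is rigid for all $\fq\in\Ass(N)$. The converse holds
if $A/N$ is full.
\end{prop}
\begin{proof}
Let $\fq=\ann_A(\epsilon)$ be prime, with $\epsilon\in N$, and put $R:=A/\fq$.
Since $N\subseteq\fq$, the ideal $J:=A\epsilon\cong R$ has square zero. A nonzero
$R$-derivation of $R^*$ gives a nonzero $A$-derivation
$A^*\to R^*\to R^*\cong J^*$. So the first claim follows from
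Lemma~\ref{lem:lift}.

For the converse we use noetherian induction, and we may assume $N\neq0$. Let
$\fq=(q_1,\dots,q_n)$ be maximal in $\Ass(N)$, and put
$$R:=A/\fq,\qquad J:=\{z\in N:\fq z=0\}.$$
Then $J\neq0$ and $J^2=0$. The map $z\mapsto(q_1z,\dots,q_nz)$ embeds $N/J$ in a
direct sum of copies of $N$. So $\Ass(N/J)\subseteq\Ass(N)$, and $A/J$ is full by
the inductive hypothesis.

It remains to check \eqref{eq:D}. The annihilator of a nonzero element of $J$
contains $\fq$ and lies in a member of $\Ass(N)$, so it equals $\fq$. Thus $J$ is
a f.g.~torsion-free $R$-module, and embeds in some $R^m$. By transfer, $J^*$
embeds in $(R^*)^m$. Each component of an $A$-derivation
$A^*\to J^*\subseteq(R^*)^m$ kills $\fq A^*$. So it induces an $R$-derivation of
$R^*$, and is zero.
\end{proof}

\begin{lemma}\label{lem:charp}
Every f.g.~domain $R$ of characteristic $p>0$ is rigid.
\end{lemma}
\begin{proof}
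Let $w_1,\dots,w_n$ be the monomials in a finite set of generators of $R$ with
all exponents less than $p$. Each element of $R$, and hence of $R^*$, has the
form $\sum_iw_iy_i^p$. Every $R$-derivation kills such a sum.
\end{proof}

\noindent
If $dN=0$ with $d\geq1$, then each $\fq\in\Ass(N)$ contains $d$. So
Corollary~\ref{cor:reduced}, Proposition~\ref{prop:nil} and
Lemmas~\ref{lem:charp} and~\ref{lem:full} already show that
\emph{every f.g.~ring satisfying \eqref{eq:old} is bi-interpretable with $\NN$.}

\section{Derivations in Characteristic Zero}\label{sec:der}

\noindent
In this section we show that the f.g.~domains which are not rigid are exactly the
number rings.

\subsection{Vanishing of derivations}\label{sec:vanish}
A derivation of $R^*$ need not be definable in $\NN^*$. But in dimension at least
two, its failure to obey the power rule for a nonstandard exponent turns out to be
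definable at each point, and this forces it to vanish.

\begin{prop}\label{prop:vanish}
Let $R=\ZZ[x_1,\dots,x_k]$ be a domain of characteristic zero which is not a
number ring. Then every derivation of $R^*$ vanishes on $\ZZ^*$, and $R$ is rigid.
\end{prop}
\begin{proof}
By a \emph{point} of $R$ we mean a proper ideal
$\fm=(p,x_1-c_1,\dots,x_k-c_k)$, where $p$ is a prime number and $c_i\in\ZZ$.
Thus $R/\fm=\FF_p$. We need three facts.

\smallskip
(i) \emph{The intersection of all points is zero.} Let $0\neq g\in R$. By the
Nullstellensatz over $\QQ$, the ring $R[1/g]$ maps to a number field, hence to a
ring $\ZZ[\theta,1/m]$ with $\theta$ an algebraic integer. The minimal polynomial
of $\theta$, like any nonconstant integer polynomial, has a root modulo infinitely
many primes. So $R[1/g]$ maps onto some $\FF_p$, and the kernel of $R\to\FF_p$ is
a point not containing $g$.

\smallskip
(ii) \emph{For each point $\fm\ni p$ there is $u\in R$ such that for all
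$a,z\in R$ and $n\in\NN$: if $u-ap$ divides $p^nz$, then $z\in\fm$.} The primes
minimal over $pR$ have height one, and $\fm$ has height at least two by (A3).
Choose $u\in\fm$ outside all these primes. Given $a$, let $\fp\subseteq\fm$ be a
prime minimal over $u-ap$; it has height at most one. If $p\in\fp$, then $\fp$ is
minimal over $pR$ and contains $u$, which is impossible. So $p^nz\in\fp$ implies
$z\in\fp\subseteq\fm$. (For $R=\ZZ[X]$ and $\fm=(p,X-c)$ one can take $u=X-c$.)

\smallskip
(iii) \emph{If $n\geq1$ and $f\colon\FF_p\to\FF_p$ satisfies
$f(ab)=a^nf(b)+b^nf(a)$ for all $a$, $b$, then $f=0$.} Indeed, induction gives
$f(a^m)=ma^{n(m-1)}f(a)$ for $m\geq1$, so $f(a)=f(a^p)=0$.

\smallskip
Facts (i) and (ii) transfer to $R^*$, whose points are given by primes
$p\in\NN^*$ and $c_i\in\ZZ^*$. Fact (iii) transfers to functions on $R^*/\fm$
which are definable in $\NN^*$ with parameters.

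Let $\delta$ be a derivation of $R^*$. Fix $n\in\NN^*$, $n\geq1$, and put
$$\mu(a):=\delta(a^n)-na^{n-1}\delta(a)\qquad(a\in R^*).$$
Then for all $a,b\in R^*$,
\begin{equation}\label{eq:mu}
\mu(ab)=a^n\mu(b)+b^n\mu(a),\qquad \mu(a)\equiv\mu(b)\pmod{a-b}.
\end{equation}
The identity follows from the Leibniz rule. For the congruence, transfer gives
$a^n-b^n=(a-b)w$ with $w\equiv na^{n-1}\equiv nb^{n-1}$ modulo $a-b$. Hence
$$\delta(a^n)-\delta(b^n)\equiv w\cdot\big(\delta(a)-\delta(b)\big)
\equiv na^{n-1}\delta(a)-nb^{n-1}\delta(b)\pmod{a-b}.$$

Let $\fm\ni p$ be a point of $R^*$, with $u$ as in (ii). By \eqref{eq:mu}, $\mu$
induces a function $f\colon R^*/\fm\to R^*/\fm$, and $z=\mu(a)$ is a solution of
\begin{equation}\label{eq:key}
\mu(u)\equiv a^n\mu(p)+p^nz\pmod{u-ap}.
\end{equation}
By (ii), any two solutions $z$ agree modulo $\fm$. So \eqref{eq:key} defines $f$
in $\NN^*$, using as parameters $n$, $u$, the generators of $\fm$, and the two
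elements $\mu(u)$, $\mu(p)$ of $R^*$. By (iii), $f=0$. As $\fm$ was arbitrary,
(i) gives $\mu=0$.

Again let $\fm\ni p$ be a point. For some $w\in\ZZ^*$ we have
$$(1+p)^n=1+np+\tbinom n2p^2+p^3w.$$
Apply $\delta$, use $\mu(1+p)=0$, and reduce modulo $p^2$:
$$n\delta(p)+n(n-1)p\,\delta(p)\equiv
p\,\delta(n)+n\delta(p)+n(n-1)p\,\delta(p)\pmod{p^2}.$$
So $\delta(n)\in pR^*\subseteq\fm$, and $\delta(n)=0$ by (i). As $n$ was
arbitrary, $\delta$ vanishes on $\ZZ^*$.

Finally, suppose $\delta$ also vanishes on $R$. Then it kills the generators of
each point~$\fm$, so $\delta(\fm)\subseteq\fm$. Since $R^*=\ZZ^*+\fm$, we get
$\delta(R^*)\subseteq\fm$. By (i), $\delta=0$.
\end{proof}

\begin{remark*}
For $R=\ZZ[X]$ this contradicts Corollary~6.3 of \cite{AKNS}, which is deduced
from Lemma~6.2 there. The proof of that lemma starts from a derivation
$D\colon R\to R^\cU$ along the diagonal embedding $\Delta$. It passes to
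ultralimits and identifies the ultralimit of $R^\cU$ with that of $R$. The
resulting map satisfies the Leibniz rule along the ultralimit of $\Delta$. Under
this identification the latter is not the identity map: already $\Delta^\cU$ and
the diagonal map of $R^\cU$ are different embeddings $R^\cU\to(R^\cU)^\cU$. So one
does not obtain a derivation of the ultralimit.
\end{remark*}

\subsection{Existence of derivations}\label{sec:exist}
We shall extend a derivation one element at a time. The next lemma bounds the
denominators which can arise.

\begin{lemma}\label{lem:integral}
Let $S$ be an integrally closed domain with fraction field $K$, containing a
rational function field $k=\QQ(x_1,\dots,x_r)$. Suppose
$\sum_ia_i\,dx_i=\sum_jb_j\,dy_j$ in $\Omega_{K/\QQ}$, where $a_i\in K$ and
$b_j,y_j\in S$. Then all $a_i$ lie in $S$.
\end{lemma}
\begin{proof}
Take a f.g.~$k$-subalgebra of $S$ which contains the $b_j$, $y_j$ and whose
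fraction field $F$ contains the $a_i$. Let $B\subseteq S$ be its normalization.
By (A4) the relation holds in $\Omega_{F/\QQ}$. Let $\fp$ be a prime of height one
in $B$, and let $\kappa[[\pi]]$ be the completion of $B_\fp$, as in (A5). Extend
$\partial/\partial x_i$ from $k$ to $\kappa$, and then coefficientwise to a
derivation $\partial$ of $\kappa((\pi))$. Then
$a_i=\sum_jb_j\partial(y_j)\in F\cap\kappa[[\pi]]=B_\fp$. By (A5), $a_i\in B$.
\end{proof}

\noindent
Fix an $\aleph_1$-saturated ring $D\succeq\ZZ$ with fraction field $K$. Its
f.g.~ideals are principal, so it is integrally closed. Below, $p$ ranges over the
prime elements of $D$, and $D_p$ is the localization at $pD$. Since
$D\succeq\ZZ$, we have $D=\bigcap_pD_p$. Put
$$M_p:=\sum_{y\in D}D_p\,dy\subseteq\Omega_{K/\QQ},\qquad M:=\bigcap_pM_p.$$
Thus $M$ is a $D$-module containing $dy$ for all $y\in D$. Let $\mathcal V$ be the
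set of subspaces $K\,dx_1\oplus\dots\oplus K\,dx_r$ of $\Omega_{K/\QQ}$, where
$x_1,\dots,x_r\in D$ are algebraically independent over $\QQ$.

\begin{lemma}\label{lem:bounded}
Let $V=K\,dx_1\oplus\dots\oplus K\,dx_r\in\mathcal V$. Then the $D$-module
$M\cap V$ is countably generated, and is contained in $e^{-1}\sum_iD\,dx_i$ for
some nonzero $e\in D$.
\end{lemma}
\begin{proof}
Write $x=(x_1,\dots,x_r)$ and identify $V$ with $K^r$. By saturation, choose
$e\neq0$ in $D$ divisible by all nonzero elements of $\ZZ[x]$. Let $S$ be the ring
obtained from $D_p$ by inverting these elements. Lemma~\ref{lem:integral} gives
$M_p\cap V\subseteq S^r\subseteq e^{-1}D_p^r$. Hence
$M\cap V\subseteq e^{-1}D^r$.

For a finite tuple $y$ in $D$, the $K$-linear relations among the $dx_i$ and
$dy_j$ are spanned by the gradients at $(x,y)$ of the integer polynomials
vanishing at $(x,y)$; this follows from (A4). So for $a\in K^r$, the condition
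$a\in M_p$ is a countable disjunction of formulas $\varphi_m(a,p)$ with
parameters $x$. We may assume that each implies the next. By saturation, if
$a\in M_p$ for all $p$, then a single $m$ works for all $p$. So $M\cap V$ is the
union of the definable sets $Y_m:=\{a:\forall p\,\varphi_m(a,p)\}$.

It remains to put each $Y_m$ inside a f.g.~submodule of $M\cap V$. In the standard
model, a set $Y\subseteq\QQ^r$ with a common denominator generates a group with
$r$ generators. By Nakayama's Lemma, for each prime number $\ell$ these generators
lie in the $\ZZ_{(\ell)}$-span of at most $r$ elements of $Y$. For definable $Y$
this is a first-order statement. So there are $g_1,\dots,g_r\in K^r$ with
$Y_m\subseteq\sum_iDg_i$, such that for each $p$ all $g_i$ lie in the $D_p$-span
of $Y_m$, and hence in $M_p$. Thus $g_i\in M\cap V$.
\end{proof}

\begin{prop}\label{prop:exist}
No number ring is rigid.
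\end{prop}
\begin{proof}
We first treat $\ZZ$. For $V\in\mathcal V$, call a $K$-linear map
$\phi\colon V\to K$ \emph{integral} if $\phi(M\cap V)\subseteq D$. Any
$x\in D\setminus\ZZ$ is transcendental over $\QQ$, so by Lemma~\ref{lem:bounded}
there is a nonzero integral map on $K\,dx$.

We claim that for each $y\in D$, an integral map $\phi$ on $V$ extends to an
integral map on $V':=V+K\,dy$. We may assume $dy\notin V$; then
$V'\in\mathcal V$. By Lemma~\ref{lem:bounded}, $M\cap V'$ is the union of a chain
$L_0\subseteq L_1\subseteq\cdots$ of f.g.~$D$-modules containing $dy$. The image
of $L_m$ in $V'/V\cong K$ is nonzero and f.g., hence free of rank one. So
$L_m=(L_m\cap V)\oplus D\omega_m$ for some $\omega_m\notin V$. The extension of
$\phi$ to $V'$ which kills $\omega_m$ maps $L_m$ into $D$. Now ``the extension of
$\phi$ with $dy\mapsto z$ maps $L_m$ into $D$'' is a first-order condition on
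$z\in D$. These conditions are satisfiable and get stronger with $m$. By
saturation some $z$ satisfies them all, which proves the claim.

For $V\in\mathcal V$ the set $D_V:=\{y\in D:dy\in V\}$ is countable, since by (A4)
its elements are algebraic over a f.g.~field. Start with a nonzero integral map,
and use the claim to build a chain of integral maps $\phi_n\colon V_n\to K$,
$n\in\NN$. By the usual bookkeeping we arrange that each $\phi_n(dy)$ with
$y\in D_{V_n}$, and each value on $D_{V_n}$ of a fixed countable set of Skolem
functions for $D$, lies in some later $D_{V_m}$. Then $\ZZ^*:=\bigcup_nD_{V_n}$ is
an elementary substructure of $D$, and $\delta(y):=\phi_n(dy)$, for large $n$,
defines a nonzero derivation of $\ZZ^*$. Let $\NN^*$ be the nonnegative part of
$\ZZ^*$.

Now let $R$ be any number ring and $\cO$ the ring of integers of $\Frac(R)$. Since
the class group of $\cO$ is finite, its f.g.~overring $R':=R\cO$ equals $\cO[1/s]$
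for some $s\in\cO$. Choose an integer $c\geq1$ with $c\,\cO\subseteq R$; then
$cR'\subseteq R$. Extend $\delta$ to an $\cO$-derivation of
$\cO^*=\cO\otimes_\ZZ\ZZ^*$. By transfer, $(R')^*$ is a localization of $\cO^*$,
so $\delta$ extends further to an $R'$-derivation of $(R')^*$. Then $c\delta$
restricts to a nonzero $R$-derivation of $R^*$.
\end{proof}

\subsection{Proof of the main theorem and its corollary}
By Lemma~\ref{lem:charp} and Propositions~\ref{prop:vanish} and~\ref{prop:exist},
condition (2) of the theorem says exactly that $A/\fq$ is rigid for all
$\fq\in\Ass(N)$. If $A$ is infinite and full, then (1) holds by
Lemma~\ref{lem:connected}, and (2) by Proposition~\ref{prop:nil}. Conversely,
assume (1) and (2). Since $A$ and $A/N$ have the same spectrum, $A/N$ is full by
Corollary~\ref{cor:reduced}. So $A$ is full by Proposition~\ref{prop:nil}. In view
of Lemma~\ref{lem:full}, this proves the theorem.

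The sufficiency of \eqref{eq:old} was noted at the end of Section~\ref{sec:nil}.
Suppose $\dim A\leq1$ and no integer $d\geq1$ kills $N$. Then
$N\otimes_\ZZ\QQ\neq0$, so $A/\fq$ has characteristic zero for some
$\fq\in\Ass(N)$. By (A3), $A/\fq$ is a number ring, and (2) fails. Finally, let
$A=R[\epsilon]/(\epsilon^2)$ with $R$ an infinite f.g.~domain. Then
$\Spec^\circ(A)$ is irreducible, so (1) holds. Every nonzero element of
$N=R\epsilon$ has annihilator $R\epsilon$, so (2) holds iff $R$ is not a number
ring. \qed

\end{document}
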